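# Twisting the source: a short proof of the Elliott–Yoo theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott and Yoo identified the derived moduli stacks of the holomorphic, A- and B-twists of $N=4$ gauge theory on a smooth proper surface. We give one short proof for all three, including the symplectic forms. We twist the source of the gauge theory instead of its moduli stack. The twisted source is a product $W\times D$, where the functions on $D$ are generated by one odd variable. For the holomorphic and B-twists, maps out of $D$ form a shifted tangent stack. For the A-twist $D$ is empty, and the de Rham stack appears as a formal completion of a point.

## 1. Introduction

Let $G$ be a complex reductive group, with a nondegenerate invariant form $\langle\,,\rangle$ on $\mathfrak g$. Stacks are functors on connective super cdgas over $\mathbb C$. We write
$$\mathrm{Bun}(Y)=\mathrm{Map}(Y,BG),\qquad N_{\rm dR}(R)=N(R^{\rm red}),\qquad N^\wedge_M=N\times_{N_{\rm dR}}M_{\rm dR}.$$
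The last stack is the formal completion along a map $M\to N$. The subscript "form" denotes completion along a zero section. Put
$$\mathrm{Higgs}^{\rm fer}_G(X)=\mathrm{Bun}(\Pi TX),\quad \mathrm{Higgs}_G(X)=\mathrm{Bun}(X_{\rm Dol}),\quad \mathrm{Flat}_G(X)=\mathrm{Bun}(X_{\rm dR}).$$

**Theorem 1** (Elliott–Yoo [EY, §1.3]). *On a smooth proper complex surface $X$, the moduli stacks of solutions of the three twists of $N=4$ gauge theory are*
$$\mathrm{EOM}_{\rm hol}\simeq T^*_{\rm form}[-1]\mathrm{Higgs}^{\rm fer}_G(X),\quad \mathrm{EOM}_A\simeq \mathrm{Higgs}_G(X)_{\rm dR},\quad \mathrm{EOM}_B\simeq T^*_{\rm form}[-1]\mathrm{Flat}_G(X),$$
*as $(-1)$-shifted symplectic derived stacks.*

### Previous work

Costello [Co] computed the perturbative twists by a Koszul resolution on twistor space. Other perturbative derivations are in [ESW, EY2], and twists on twistor space are also studied in [T1, T2]. Descriptions of the twisted theories as mapping stacks appear in [BY, EGW]. The two-parameter form of the answer is stated in [EY2], citing [EY].

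The only derivation of the global statement that I know is that of [EY]. It treats the three twists separately:

- The holomorphic twist is computed in components and matched with the Lie algebra of a cotangent theory. The match is then integrated by the Gaitsgory–Rozenblyum correspondence [GR].
- The B-twist uses Simpson's deformation of $X_{\rm Dol}$.
- The A-twist uses derived Lie algebroids and the scaling construction of [GR], applied to the moduli stack. It is written out for products of curves, with formal Higgs fields.

### What is new

We obtain all the twists from one formula,
$$\mathrm{Bun}(W\times D)^\wedge_{\mathrm{Bun}(W)}.$$
The proof rests on a contracting homotopy, the exponential law for mapping stacks, and one coefficient of the equation expressing that a form is closed. No Lie algebra or Lie algebroid has to be integrated, and the scaling construction is not needed.

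The argument treats every surface directly. It derives the action of the further supercharges from twistor space. It also proves that the Chern–Simons form equals the cotangent form as a closed form, whereas [EY] assigns the cotangent form by definition.

Three ideas are borrowed. The Koszul reduction is Costello's. Mapping out of the derived zero locus of a parameter is the Weil restriction description of deformation to the normal cone [HKR, CS]. Lemma 4 is a shifted version of Tulczyjew's formula for the tangent lift of a symplectic form [Tu]. We prove what we need of each.

## 2. Definitions and precise statement

### 2.1 Standard facts

We use four general facts. As in [EY], we use them over super cdgas, where only signs change. Signs follow total parity, that is, degree plus fermion number.

**(S1) Simpson's family** [Si]. There is a $\mathbb G_m$-equivariant family $X_t$, $t\in\mathbb A^1$, with $X_0=X_{\rm Dol}$ and $X_1=X_{\rm dR}$. A bundle on $X_t$ is a bundle on $X$ with a flat $t$-connection $\nabla$, which is a Higgs field when $t=0$. The cohomology of a vector bundle $(E,\nabla)$ on $X_t$ is that of $(E\otimes\Omega_X^\bullet,\nabla)$. Write $\mathrm{Flat}^t_G(X)=\mathrm{Bun}(X_t)$.

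**(S2) Tangent Lie algebras.** At an $R$-point $P$, the shifted tangent complex $\mathbb T[-1]$ of $\mathrm{Bun}(Y)$ is the Lie algebra $R\Gamma(Y_R,\mathfrak g_P)$ of infinitesimal automorphisms of $P$. This is natural in $Y$ and $P$. Formal completion does not change it, since de Rham stacks have zero tangent complex.

**(S3) Shifted tangent stacks.** Let $D$ be either $\operatorname{Spec}\mathbb C[\epsilon]$ with $|\epsilon|=-1$, or $B\widehat{\mathbb G}_a$, whose algebra of functions is $\mathbb C[\epsilon]$ with $|\epsilon|=1$. Differentiation along $\partial_\epsilon$ at the base point gives
$$\mathrm{Map}(D,BG)\simeq T[-|\epsilon|]BG.$$
The first case is the definition of the tangent complex. The second says that formal one-parameter subgroups are exponentials; see [NS]. Applying $\mathrm{Map}(W,-)$ gives the same equivalence with $\mathrm{Bun}(W)$ in place of $BG$.

**(S4) Forms** [PTVV, Ca, CS]. Let $(\mathrm{DR}(N),\mathbf d)$ be the Hodge-completed de Rham complex, with total differential $\mathbf d$ and Hodge filtration $F^\bullet$. A closed 2-form of degree $n$ is a cocycle of degree $n+2$ in $F^2$. A 1-form is a cocycle in $F^1/F^2$, and its de Rham differential is $\mathbf db$ for any lift $b\in F^1$.

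The stack $BG$ is 2-shifted symplectic, with pairing $\langle\,,\rangle$. If $M$ has a perfect cotangent complex, then $T^*[n]M$ is $n$-shifted symplectic, with form the differential of the Liouville 1-form.

For an $\mathcal O$-compact stack $Y$, a trace $\int_Y:R\Gamma(Y,\mathcal O)\to\mathbb C[-m]$ induces a filtered map
$$\textstyle\int_Y:\mathrm{DR}(Y\times N)\to\mathrm{DR}(N)[-m].$$
It discards forms of positive degree along $Y$ and applies the trace. A closed 2-form $\omega$ on $M$ thus gives a closed 2-form $\int_Y\mathrm{ev}^*\omega$ on $\mathrm{Map}(Y,M)$, with pairing $\int_Y\omega(a,b)$. The sources we integrate over are $\mathcal O$-compact, since their cohomology is computed by finite complexes on $X$ or on a point.

### 2.2 The theory and its twists

We recall the definitions of [EY]. Super twistor space has homogeneous coordinates
$$(x_1,x_2,y_1,y_2\mid\eta,\epsilon,\theta_1,\theta_2),\qquad (y_1,y_2)\ne0.$$
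Its structure sheaf is $\mathcal A=\Lambda^\bullet(\mathcal O(-1)^4)$ on $\mathbb P^3\setminus\mathbb P^1$. The $N=4$ theory is defined as holomorphic Chern–Simons theory on this space. Its fields at a bundle $P$ form the Lie algebra $R\Gamma(\mathfrak g_P\otimes\mathcal A)$, paired by $\langle\,,\rangle$ and the Berezin integral.

The relevant supercharges are the square-zero vector fields
$$Q_{t,u}=y_1\partial_\eta+Q',\qquad Q'=t(\theta_1\partial_{x_1}+\theta_2\partial_{x_2})+u\,y_2\partial_\epsilon. \tag{1}$$
In the notation of [EY, §2.1.1], the odd coordinates are $e_1^*,e_2^*,f_1^*,-f_2^*$, and $(t,u)=(\mu,\nu)$. Thus
$$Q_{\rm hol}=Q_{0,0},\qquad Q_A=Q_{0,1},\qquad Q_B=Q_{1,0}.$$
Two R-symmetry gradings are used:

| degree of | $\eta$ | $\epsilon$ | $\theta_i$ |
|---|---|---|---|
| first grading, for $Q_{\rm hol}$ | $-1$ | $1$ | $0$ |
| second grading, for all $Q_{t,u}$ | $-1$ | $-1$ | $1$ |

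The first is that of [EY, §4.1], up to an R-symmetry fixing $Q_{\rm hol}$.

**(D1)** The *perturbative twist* regrades the fields and adds the supercharge to the differential. Spacetime is identified with the plane $Z=\{y_1=0\}\cong\mathbb C^2$, which the twistor fibration maps diffeomorphically onto $\mathbb R^4$. One passes from $\mathbb C^2$ to a surface $X$ by reading $\theta_i$ as $dz_i$ and $\epsilon$ as a scalar.

**(D2)** The *holomorphic twist* is the pointed formal moduli problem over $\mathrm{Bun}(X)$ whose tangent Lie algebra along $\mathrm{Bun}(X)$ is the perturbative twist by $Q_{\rm hol}$, in the first grading. Its *regrading* is defined in the same way with the second grading. These descriptions determine the stacks by [GR]. That is the only role of [GR] here.

**(D3)** A stack $\mathcal N$ is a *further twist* by $Q'$ if there is a family $\mathcal N'\to\mathbb A^1_s$ with the following properties.

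- (a) Its restriction to $\mathbb G_m$ is $\mathcal N\times\mathbb G_m$.
- (b) The regrading is immersed in $\mathcal N'_0$.
- (c) Every closed point of $\mathcal N$ lies on a section whose value at $0$ is a point $P$ of $\mathrm{Bun}(X)$. Along this section, the relative tangent Lie algebra is the family of perturbative twists at $P$ by $sQ'$.

When $t\neq0$, the vector field $Q'$ acts on $\mathfrak g_P$-valued fields through a flat $t$-connection, as in [EY, §4.2]. Further twists need not be unique, as [EY] notes. The A- and B-parts of Theorem 1 assert that the natural families produce the stated stacks.

### 2.3 Statement

Let
$$D_u=\operatorname{Spec}(\mathbb C[\epsilon],u\partial_\epsilon),\qquad|\epsilon|=-1,$$
be the derived zero locus of the scalar $u$. Pullback along $W\times D\to W$ defines
$$\mathcal E(W,D)=\mathrm{Bun}(W\times D)^\wedge_{\mathrm{Bun}(W)}.$$
Set
$$\mathcal E_{\rm hol}=\mathcal E(\Pi TX,B\widehat{\mathbb G}_a),\qquad \mathcal E_{t,u}=\mathcal E(X_t,D_u).$$
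The same formulas assign a stack to each Zariski open subset of $X$.

The paper [EY] uses each Higgs stack both as defined above and completed along $\mathrm{Bun}(X)$. The two versions can differ even in the fermionic case, because $\Omega^2_X$ is even. We treat both. For $W=\Pi TX$ or $X_0$, which project to $X$, put
$$\widehat{\mathcal E}=\mathrm{Bun}(W\times D)^\wedge_{\mathrm{Bun}(X)}.$$

**Theorem 2.** *Let $X$ be a smooth proper surface.*

1. *The stack $\widehat{\mathcal E}_{\rm hol}$ is the holomorphic twist. For $(t,u)\neq(0,0)$, the stack $\mathcal E_{t,u}$ is a further twist by $Q'$. When $t=0$, so is $\widehat{\mathcal E}_{0,u}$.*
2. *Berezin integration gives all these stacks $(-1)$-shifted symplectic forms, which induce the pairings of the perturbative twists. There are symplectic equivalences*
$$\mathcal E_{\rm hol}\simeq T^*_{\rm form}[-1]\mathrm{Higgs}^{\rm fer}_G(X),\qquad \mathcal E_{t,0}\simeq T^*_{\rm form}[-1]\mathrm{Flat}^t_G(X),$$
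$$\mathcal E_{t,u}\simeq\mathrm{Flat}^t_G(X)_{\rm dR}\quad(u\ne0).$$
*The same holds for the stacks $\widehat{\mathcal E}$, with the Higgs stacks completed along $\mathrm{Bun}(X)$.*

Theorem 1 consists of the cases hol, $(t,u)=(0,1)$ and $(t,u)=(1,0)$.

## 3. Proof

### 3.1 The perturbative twists

Let $\mathcal B=\mathcal A/(\eta,y_1)$. On $Z$ we have $y_2\ne0$, so we may set $y_2=1$, $x_i=z_i$ and $\theta_i=dz_i$. Then $\mathcal B=\Omega_Z^\bullet[\epsilon]$.

**Lemma 3.** *For all $t,u$, the quotient map is a quasi-isomorphism of sheaves of dg algebras*
$$(\mathcal A,Q_{t,u})\longrightarrow(\Omega_Z^\bullet[\epsilon],\ t\,d+u\,\partial_\epsilon).$$
*In the holomorphic twist, the Berezin integral becomes integration over $Z$ of the coefficient of $\epsilon$ in the top-degree form.*

*Proof.* By (1), the ideal $(\eta,y_1)$ is preserved by $Q=Q_{t,u}$, and the induced differential is the stated one.

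A local section of the ideal is uniquely $y_1a+\eta b$, where $a,b$ are homogeneous of degree $-1$ and do not involve $\eta$. We have
$$Q(y_1a+\eta b)=y_1(Q'a+b)-\eta\,Q'b.$$
Define $h(y_1a+\eta b)=\eta a$. Then
$$(Qh+hQ)(y_1a+\eta b)=(y_1a-\eta\,Q'a)+\eta(Q'a+b)=y_1a+\eta b.$$
So the ideal is contractible.

Let $K=\mathcal O(-4)$ be the canonical bundle. The Berezin integral takes the coefficient of $\eta\epsilon\theta_1\theta_2$, a section of $K$, and integrates it. Under $Q_{\rm hol}$, the terms divisible by $\epsilon\theta_1\theta_2$ form the complex
$$\bigl[\mathcal O(-4)\xrightarrow{y_1}\mathcal O(-3)\bigr]=[K\to K(Z)].$$
On this complex the quotient map is the residue $K(Z)\to K_Z$. The projection to $K$ therefore becomes the Gysin map $K_Z[-1]\to K$, which carries integration over $Z$ to integration over twistor space. ∎

Both $h$ and $Q_{\rm hol}$ are $\mathcal O$-linear. So for the holomorphic twist the lemma also holds with coefficients in $\mathfrak g_P$, for any family of bundles $P$. The quotient map intertwines $Q'$ with $t\,d+u\,\partial_\epsilon$.

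By (D1), the perturbative twists on $X$ are therefore
$$R\Gamma\bigl(X,\ \mathfrak g_P\otimes\Omega_X^\bullet[\epsilon];\ \nabla+u\,\partial_\epsilon\bigr). \tag{2}$$
Here $\nabla$ is a flat $t$-connection if $t\ne0$, and $\nabla=0$ if $t=0$.

### 3.2 Proof of Theorem 2(1)

The algebra $\Omega_X^\bullet\otimes\mathbb C[\epsilon]$ is the algebra of functions on a product $W\times D$. This product is $\Pi TX\times B\widehat{\mathbb G}_a$ in the first grading and $X_t\times D_u$ in the second.

By (S1) and (S2), formula (2) is thus the tangent Lie algebra of $\mathcal E_{\rm hol}$ along $\mathrm{Bun}(X)$. It is also the tangent Lie algebra of $\mathcal E_{t,u}$ at any point $(P,\nabla)$ of $\mathrm{Flat}^t_G(X)$. Both identifications hold in families.

For $W\times D=\Pi TX\times B\widehat{\mathbb G}_a$ or $X_0\times D_0$, the maps $X\to W\times D\to X$ make $\widehat{\mathcal E}$ a pointed formal moduli problem over $\mathrm{Bun}(X)$. By (D2), $\widehat{\mathcal E}_{\rm hol}$ is the holomorphic twist and $\widehat{\mathcal E}_{0,0}$ is its regrading.

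For (D3), form $\mathcal E(X_{st},D_{su})$ relative to $\mathbb A^1_s$. Mapping stacks and completions commute with base change, so its fibres are $\mathcal E_{st,su}$.

(a) Over $\mathbb G_m$, the equivariance in (S1) and a rescaling of $\epsilon$ trivialize $X_{st}\times D_{su}\to X_{st}$. Hence they trivialize the family.

(b) The regrading $\widehat{\mathcal E}_{0,0}$ is the formal neighbourhood in $\mathcal E_{0,0}$ of the closed locus where the Higgs field vanishes.

(c) A closed point of $\mathcal E_{t,u}$ is a pair $(P,\nabla)$. The section $s\mapsto(P,s\nabla)$ passes through it at $s=1$ and through $P\in\mathrm{Bun}(X)$ at $s=0$. Along this section the differential in (2) is $s(\nabla+u\partial_\epsilon)$. For $t\neq0$ this is the required family.

For $t=0$ and $u\ne0$, we have $\nabla=\operatorname{ad}\phi$ for a Higgs field $\phi$, while the required differential is $su\partial_\epsilon$. The gauge transformation $\exp(\epsilon\phi/u)$ acts by $g=1+u^{-1}\epsilon\nabla$. Since $\nabla^2=0$,
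$$u\partial_\epsilon\circ g=g\circ(\nabla+u\partial_\epsilon).$$
So $g$ identifies the two families for all $s$ at once.

Completing the family along $\mathrm{Bun}(X)\times\mathbb A^1$ gives the statement for $\widehat{\mathcal E}_{0,u}$. ∎

### 3.3 Proof of Theorem 2(2)

Put $M=\mathrm{Bun}(W)$. The exponential law gives
$$\mathcal E(W,D)=\mathrm{Map}(D,M)^\wedge_M, \tag{3}$$
where the completion is along the constant maps.

**The form.** The trace $H^2(X,\Omega^2_X)\to\mathbb C$ vanishes on exact forms. It therefore defines a trace $\int_W$, with $m=2$ for $W=\Pi TX$ and $m=4$ for $W=X_t$. By (S4), the form on $BG$ gives a closed 2-form $\omega$ on $M$ of degree $n=2-m$.

This form is nondegenerate. Indeed, filter $R\Gamma(W,\mathfrak g_P)$ by form degree. The filtration is finite, and on its graded pieces $\omega$ is Serre duality between $\mathfrak g_P|_X\otimes\Omega_X^p$ and $\mathfrak g_P|_X\otimes\Omega_X^{2-p}$.

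Let $\int_D$ take the coefficient of $\epsilon$. It vanishes on the image of $u\partial_\epsilon$, so it is a trace. Define
$$\varpi=\textstyle\int_D\mathrm{ev}^*\omega$$
on $\mathrm{Map}(D,M)$, and pull it back to (3). Its degree is $n-|\epsilon|$, which is $0-1=-1$ in the first grading and $-2+1=-1$ in the second. Its pairing is $\int_D\int_W\langle a,b\rangle$, the Berezin pairing of Lemma 3.

**The case $u\ne0$.** The algebra $(\mathbb C[\epsilon],u\partial_\epsilon)$ is acyclic, so $D_u$ is empty. Hence $\mathrm{Map}(D_u,M)$ is a point, and
$$\mathcal E_{t,u}=\mathrm{pt}^\wedge_M=M_{\rm dR}.$$
The form $\varpi$ is pulled back from the point, so it is zero. This is the symplectic form of $M_{\rm dR}$, whose cotangent complex vanishes.

**The remaining cases.** Now $D$ is $D_0$ or $B\widehat{\mathbb G}_a$. By (S3), $N=\mathrm{Map}(D,M)$ is $T[-|\epsilon|]M$. Since $\omega$ is nondegenerate, the map $v\mapsto-\omega(v,\cdot)$ is an equivalence
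$$\Phi:N\longrightarrow T^*[n-|\epsilon|]M=T^*[-1]M.$$
It takes the constant maps to the zero section.

**Lemma 4.** *The pullback under $\Phi$ of the canonical symplectic form is $\varpi$, as a closed 2-form.*

*Proof.* We have $\mathrm{DR}(D)=\mathbb C[\epsilon][[\delta]]$, where $\delta=\mathbf d\epsilon$ lies in $F^1$. For $D_0$ this holds because $\mathbb C[\epsilon]$ is free. For $B\widehat{\mathbb G}_a$ it is the Weil algebra of the one-dimensional Lie algebra. Each graded piece is finite-dimensional, so the Künneth formula gives
$$\mathrm{DR}(D\times N)=\mathrm{DR}(N)[\epsilon][[\delta]].$$
Expand
$$\mathrm{ev}^*\omega=\omega_0+\epsilon\,a+\delta\,b+(\text{multiples of }\epsilon\delta\text{ and }\delta^2),$$
with $a\in F^2$ and $b\in F^1$. By definition $a=\varpi$. The coefficient of $\delta$ in $\mathbf d(\mathrm{ev}^*\omega)=0$ reads
$$a+\mathbf db=0.$$
Thus $\varpi$ is the de Rham differential of the 1-form $-\bar b$, where $\bar b$ is $b$ modulo $F^2$.

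The form $\bar b$ is the contraction of the 2-form underlying $\mathrm{ev}^*\omega$ with $\partial_\epsilon$, at the base point of $D$. There $\mathrm{ev}$ restricts to the projection $\pi:N\to M$. By (S3), it sends $\partial_\epsilon$ to the tautological vector $v$. Hence
$$-\bar b=-\omega(v,\pi_*(\cdot)),$$
which is the pullback of the Liouville form under $\Phi$. ∎

Completing $\Phi$ along $M$ gives a symplectic equivalence $\mathcal E(W,D)\simeq T^*_{\rm form}[-1]M$. This settles $\mathcal E_{\rm hol}$ and $\mathcal E_{t,0}$.

Finally, $\widehat{\mathcal E}=\mathcal E\times_{M_{\rm dR}}\mathrm{Bun}(X)_{\rm dR}$. This base change preserves cotangent complexes and replaces $M$ by $M^\wedge_{\mathrm{Bun}(X)}$ in each answer. This proves Theorem 2, and with it Theorem 1. ∎

## 4. Two remarks on the definitions

**Flatness.** In [EY] the family in (D3) is also called flat, a term not defined there for such stacks. Flatness in the derived sense would force the fibres to be underived, so it cannot be intended. We read the condition as saying that fibres are derived fibres. Along our sections, the sheaves of fields are also termwise flat over $\mathbb C[s]$.

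**Labelling of supercharges.** As in [EY], the theory is the twistor, or self-dual, theory. In the theory reduced from ten dimensions, the B-twist occurs at a different supercharge [ESW]. The later paper [EY2] also moves the label $Q_B$, by a quadratic reparametrization of the family. For the vector fields (1), Lemma 3 is exact and no such correction appears. Theorem 2 covers every pair $(t,u)$.
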